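\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\avO}[1]{\fint_\Omega #1 \dx}
\newcommand{\avQ}[1]{\fint_Q #1 \dx}
\newcommand{\Nu}{\mathrm{Nu}}
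\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sumj}{\sideset{}{'}\sum_j}

\title{Howard's bound on heat transport for the compressible Rayleigh--B\'enard problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Oberbeck--Boussinesq approximation, the Nusselt number of a convecting layer grows at most like the square root of the Rayleigh number. We prove this bound for weak solutions of the complete Navier--Stokes--Fourier system, with no smallness condition on the Mach number or on the temperature contrast. For a class of gases admitting global weak solutions, the bound is unconditional at each fixed Mach number. If the density is bounded, as it is under a hard--sphere pressure law, and neither the inverse Prandtl number nor the radiation pressure is too large, the constant is also uniform in the Mach number. The uniformity comes from the non--local term discovered by Bella, Feireisl, and Oschmann, which we use separately in each cell of the thermal boundary layer.
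\end{abstract}

\section{Introduction}
\label{i}

Convection between a warm floor and a cold ceiling is the standard setting in which to ask how much heat a turbulent fluid can carry. We pose this question for a compressible fluid filling the periodic slab
\[
\Omega = (\mathbb{R}/L\mathbb{Z})^2 \times (0,1), \quad L \geq 1.
\]
The unknowns are the density $\vr$, the temperature $\vt$, and the velocity $\vu$. We write the \emph{Navier--Stokes--Fourier (NSF) system} in the scaling of Bella, Feireisl, and Oschmann \cite{BFO}, but we do not assume that the parameter $\ep$ is small:

\begin{mdframed}
\begin{align}
\partial_t \vr + \Div (\vr \vu) &= 0, \label{i1}\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \frac{1}{\ep^2} \Grad p(\vr,\vt) &= \Div \mathbb{S} - \frac{g}{\ep}\, \vr\, \mathbf{e}_3, \label{i2}\\
\partial_t (\vr s(\vr,\vt)) + \Div (\vr s(\vr,\vt) \vu) + \Div \Big( \frac{\vq}{\vt} \Big) &= \sigma, \label{i3}
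\end{align}
with rigid plates kept at constant temperatures,
\begin{equation} \label{i4}
\vu|_{\partial \Omega} = 0, \quad \vt|_{x_3 = 0} = 1, \quad \vt|_{x_3 = 1} = 1 - \ep.
\end{equation}
\end{mdframed}
The viscous stress, the heat flux, and the entropy production rate are
\begin{gather*}
\mathbb{S} = \mu(\vt) \Big( \Grad \vu + \Grad^t \vu - \frac23 \Div \vu\, \mathbb{I} \Big) + \eta(\vt) \Div \vu\, \mathbb{I}, \qquad \vq = - \kappa(\vt) \Grad \vt, \\
\sigma = \frac{1}{\vt} \Big( \ep^2 \mathbb{S} : \Grad \vu - \frac{\vq \cdot \Grad \vt}{\vt} \Big).
\end{gather*}
The pressure $p$, the internal energy $e$, and the entropy $s$ obey Gibbs' equation and are thermodynamically stable:
\begin{equation} \label{i5}
\vt D s = D e + p D \Big( \frac1\vr \Big), \qquad \partial_\vr p > 0, \qquad \partial_\vt e > 0.
\end{equation}

We fix $g > 0$ and an arbitrary $\bar\ep \in (0,1)$, and let $0 < \ep \leq \bar\ep$. The velocity is measured in free--fall units. Thus $\ep$ is both the Mach number and the relative temperature drop, and $\ep g$ measures the stratification. Let $\mu_0$, $\kappa_0$ be the typical sizes of $\mu$, $\kappa$. Up to factors determined by the equation of state, the Rayleigh and Prandtl numbers are
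\begin{equation} \label{i6}
\Ra = \frac{g}{\mu_0 \kappa_0}, \qquad \Pra = \frac{\mu_0}{\kappa_0}.
\end{equation}
Our goal is to bound the heat flux in terms of these two numbers.

\subsection{Heat transport}

The \emph{Nusselt number} $\Nu$ is the long time average of the heat flux through the lower plate, divided by its value for the fluid at rest. As $\ep \to 0$, the NSF system reduces to the Oberbeck--Boussinesq (OB) system, see \cite[Chapter 5]{FN} and, for Dirichlet boundary conditions, \cite{BFO}. For the OB system, Howard \cite{How} derived the bound
\begin{equation} \label{i7}
\Nu \leq C \big( 1 + \Ra^{1/2} \big)
\end{equation}
under statistical hypotheses. Doering and Constantin \cite{DC} removed these hypotheses by the background field method, which goes back to Hopf \cite{Hopf}. Plasting and Kerswell \cite{PK} optimized the constant, and Seis \cite{Seis} gave a proof based on averaging the flux near the wall. Smaller exponents are available at large Prandtl number, see Choffrut, Nobili, and Otto \cite{CNO}. To our knowledge, none is known for rigid plates at fixed Prandtl number.

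Much less is known once compressibility is retained. Alboussi\`ere, Ricard, and Labrosse \cite{ARL} extended \eqref{i7} to the anelastic liquid approximation, a model without sound waves. For the complete system, Feireisl and Kwon \cite{FK} and Feireisl and \'Swierczewska-Gwiazda \cite{FS} proved that trajectories are ultimately bounded. The former work uses a hard--sphere pressure, the latter the Third law of thermodynamics. Feireisl, Lu, and Sun \cite{FLS} proved convergence to a steady state under weak forcing, and the turbulent regime is studied numerically in \cite{FLSY}. These works do not determine how the heat flux depends on $\Ra$, and we know of no bound of the form \eqref{i7} for \eqref{i1}--\eqref{i4}. It does not follow from the singular limit, where $\ep \to 0$ while $\Ra$ and the time interval stay fixed.

\subsection{Bounds for the complete system}

We prove the following estimates. They hold for all initial data and all aspect ratios.

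\begin{itemize}
\item Suppose the density is bounded, which is automatic for a hard--sphere pressure law. Then
\[
\Nu \leq C \Big( 1 + \Ra^{1/2} \min \Big\{ \frac1\ep,\ 1 + \Pra^{-1/2} + \frac{a}{\ep} \Big\} \Big),
\]
where $a \geq 0$ is the radiation constant. In particular, if $a \leq \ep$ and $\Pra$ is bounded below, then \eqref{i7} holds with \emph{one constant for all Mach numbers}.

\item Consider the gases for which global weak solutions are known to exist, and suppose the molecular entropy decays like $1/\vr$ at high density. Then every weak solution satisfies \eqref{i7}, with $C$ depending on $\ep$ but not on $\Pra$. No bound on the density is assumed. This class contains equations of state whose molecular part is that of the perfect gas up to an arbitrarily high degeneracy threshold.

\item For the remaining gases of the existence theory, \eqref{i7} holds at fixed $\ep$ and $\Pra$ with a constant proportional to the mean pressure.
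\end{itemize}

\subsection{The strategy of the proof}

The role of the background field is played by the extension of the boundary temperature in the \emph{ballistic energy inequality} of Chaudhuri and Feireisl \cite{CF}. We let this extension vary only in a layer of width $\delta$ above the lower plate. The problem is then to control the entropy flux
\[
\frac{1}{\ep \delta} \int_{\{x_3 < \delta\}} \vr s(\vr,\vt)\, u_3 \dx .
\]
In the OB system, both the velocity and the transported quantity vanish on the plate. Here the entropy does not, as there is no boundary condition for the density. Estimating $\vr s$ by its size therefore costs a factor $1/\ep$.

We recover this factor by the main observation of \cite{BFO}. In the limit studied there, the momentum equation determines the pressure only up to a function of time. That function is fixed by the total mass, and it enters the heat equation as the \emph{time derivative of a spatial mean}. This is a form of the piston effect \cite{OHF}. We use the same mechanism at positive $\ep$, and in every cell of size $\delta$ along the plate. The cell mean of the density may be far from equilibrium, but it contributes an exact time derivative, which disappears in the long time average. The deviation from the cell mean is controlled by the dissipation, through a weighted version of the usual pressure estimate based on the Bogovskii operator, cf.~\cite[Chapter 2]{FN}.

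The paper is organized as follows. Section \ref{w} describes the weak solutions and the constitutive hypotheses, and Section \ref{n} defines the Nusselt number. The main results are stated in Section \ref{m}. Section \ref{b} contains the energy estimates and the bounds at fixed Mach number. The uniform bound is proved in Section \ref{u}.

\section{Weak solutions to the primitive system}
\label{w}

We list only those properties of the weak solutions of \cite{CF}, \cite[Definition 2.1]{BFO} that we use. Classical solutions have them as well. The constants $\beta$ and $\vr_{\max}$ are introduced in Section \ref{c}.

\begin{Definition}[{\bf Global weak solution}] \label{D1}
A triple $(\vr,\vt,\vu)$ is a \emph{global weak solution} of \eqref{i1}--\eqref{i4} if it has the following properties.
\begin{itemize}
\item \emph{Regularity.} We have $0 \leq \vr < \vr_{\max}$ and $\vt > 0$ a.e. For every $T > 0$,
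\begin{gather*}
\vr,\ \vr |\vu|^2,\ \vr e,\ \vr s \in L^\infty(0,T;L^1(\Omega)), \qquad p,\ \vr s |\vu|,\ \sigma \in L^1((0,T) \times \Omega), \\
\vu \in L^2(0,T;W^{1,2}_0(\Omega;\mathbb{R}^3)), \qquad \log \vt,\ \vt^{\beta/2} \in L^2(0,T;W^{1,2}(\Omega)),
\end{gather*}
and $\vt$ has the traces \eqref{i4}.

\item \emph{Equation of continuity.} For all $\varphi \in C^1_c((0,\infty) \times \overline\Omega)$,
\begin{equation} \label{w1}
\int_0^\infty \!\! \int_\Omega \big[ \vr \partial_t \varphi + \vr \vu \cdot \Grad \varphi \big] \dx \dt = 0.
\end{equation}

\item \emph{Momentum equation.} For all $\bphi \in C^1_c((0,\infty) \times \Omega;\mathbb{R}^3)$,
\begin{equation} \label{w2}
\int_0^\infty \!\! \int_\Omega \Big[ \vr \vu \cdot \partial_t \bphi + (\vr \vu \otimes \vu - \mathbb{S}) : \Grad \bphi + \frac{p}{\ep^2} \Div \bphi - \frac{g}{\ep} \vr \varphi_3 \Big] \dx \dt = 0.
\end{equation}

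\item \emph{Ballistic energy inequality.} For every positive $\tvt \in C^1(\overline\Omega)$ with the boundary values \eqref{i4},
\begin{equation} \label{w3}
\ddt \cE[\tvt] + \frac{1}{\ep^2} \avO{\tvt \sigma} \leq - \frac{1}{\ep^2} \avO{\Big( \vr s \vu + \frac{\vq}{\vt} \Big) \cdot \Grad \tvt}
\end{equation}
in $\mathcal{D}'(0,\infty)$, where
\begin{equation} \label{w4}
\cE[\tvt] = \avO{\Big[ \frac12 \vr |\vu|^2 + \frac{g}{\ep} \vr x_3 + \frac{1}{\ep^2} \big( \vr e - \tvt \vr s \big) \Big]}.
\end{equation}
\end{itemize}
\end{Definition}

In \eqref{w4}, the work of gravity has been absorbed into the energy by means of \eqref{w1}. The mean density $M = \avO{\vr}$ is constant in time.

\subsection{Constitutive relations}
\label{c}

We split the thermodynamic functions into molecular and radiative parts,
\begin{equation} \label{c1}
p = p_m + \frac a3 \vt^4, \qquad e = e_m + \frac{a}{\vr} \vt^4, \qquad s = s_m + \frac{4a}{3\vr} \vt^3, \qquad 0 \leq a \leq 1.
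\end{equation}
The functions $p_m$, $e_m$, $s_m$ are of class $C^1$ on $(0,\vr_{\max}) \times (0,\infty)$, where $0 < \vr_{\max} \leq \infty$. They satisfy \eqref{i5}, and $p_m$, $\vr e_m$, $\vr s_m$ tend to zero as $\vr \to 0$. We assume that
\begin{equation} \label{c2}
|\partial_\vt p_m| \leq C \vr, \qquad \partial_\vt e_m \leq C, \qquad
\inf_{0 < \vr < \min\{r,\vr_{\max}\}} \partial_\vr p_m(\vr,1) > 0 \ \text{ for every } r < \infty.
\end{equation}
Gibbs' equation gives $\partial_\vr s_m = - \vr^{-2} \partial_\vt p_m$ and $\vt \partial_\vt s_m = \partial_\vt e_m$. Hence
\begin{equation} \label{c3}
|s_m(\vr,\vt) - s_m(r,\theta)| \leq C \Big( \Big| \log \frac{\vr}{r} \Big| + \Big| \log \frac{\vt}{\theta} \Big| \Big).
\end{equation}
The transport coefficients are continuous, with the same growth as in \cite{BFO}:
\begin{equation} \label{c4}
\frac1C \leq \frac{\mu(\vt)}{\mu_0 (1 + \vt)} \leq C, \qquad
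0 \leq \frac{\eta(\vt)}{\mu_0 (1 + \vt)} \leq C, \qquad
\frac1C \leq \frac{\kappa(\vt)}{\kappa_0 (1 + \vt^\beta)} \leq C, \qquad \beta > 6.
\end{equation}
We have two examples in mind.

\medskip
\noindent
{\bf Hard--sphere gases.} Here $\vr_{\max} < \infty$ and
\[
p_m = \vr \vt + p_{\rm HS}(\vr), \qquad s_m = c_v \log \vt - \log \vr,
\]
where $p_{\rm HS} \in C^1[0,\vr_{\max})$ is non--decreasing, $p_{\rm HS}(0) = 0$, and $p_{\rm HS}(\vr) \to \infty$ as $\vr \to \vr_{\max}$, cf.~\cite{FK}. The choice $p_{\rm HS} = 0$, $\vr_{\max} = \infty$, which gives the perfect gas, is also admissible.

\medskip
\noindent
{\bf Monoatomic gases obeying the Third law.} Here $\vr_{\max} = \infty$, $a > 0$, and, with $Z = \vr \vt^{-3/2}$,
\begin{equation} \label{c5}
\begin{gathered}
p_m = \tfrac23 \vr e_m = \vt^{5/2} P(Z), \qquad s_m = \mathcal{S}(Z), \qquad P \in C^1[0,\infty), \quad P(0) = 0, \quad P' > 0, \\
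0 < \tfrac53 P(Z) - P'(Z) Z \leq C Z, \qquad \lim_{Z \to \infty} Z^{-5/3} P(Z) = p_\infty > 0, \qquad \lim_{Z \to \infty} \mathcal{S}(Z) = 0.
\end{gathered}
\end{equation}
Since $\partial_\vt p_m = \frac32 \vt^{3/2} (\frac53 P - P' Z)$, hypothesis \eqref{c2} holds. Moreover $p_m \geq p_\infty \vr^{5/3}$, the function $\mathcal{S}$ is positive and decreasing, and $Z \mathcal{S}(Z)$ is bounded for $Z \leq 1$.

\medskip

For the second class, solutions are provided by \cite[Theorem 4.2]{CF}; see also \cite[Proposition 2.2]{BFO} and \cite{FS}.

\begin{Proposition}[{\bf Global existence}] \label{P1}
Assume \eqref{c1}, \eqref{c4}, \eqref{c5}. Let $\mu$, $\eta$, $\kappa$ be of class $C^1$, with $\mu'$ bounded. Then \eqref{i1}--\eqref{i4} has a global in time weak solution for any initial data with positive density and temperature and with finite energy and entropy.
\end{Proposition}

\section{The Nusselt number}
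\label{n}

Set
\[
\cD = \frac{1}{\ep^2} \avO{\sigma}, \qquad q_c = \int_{1 - \ep}^1 \kappa(\theta) \,\mathrm{d}\theta .
\]
The number $q_c$ is the heat flux in the state of rest, and it is comparable to $\ep \kappa_0$.

Consider first a classical solution. Let $q_0(t)$ and $q_1(t)$ be the means of $\vq \cdot \mathbf{e}_3$ over the lower and the upper plate. The balances of total energy and entropy read
\[
\ddt \avO{\Big[ \frac{\ep^2}{2} \vr |\vu|^2 + \ep g \vr x_3 + \vr e \Big]} = q_0 - q_1, \qquad
\ddt \avO{\vr s} = q_0 - \frac{q_1}{1 - \ep} + \ep^2 \cD.
\]
Eliminating $q_1$, we get
\begin{equation} \label{n1}
\frac{q_0}{\ep} = \ddt \cE[1 - \ep] + (1 - \ep) \cD,
\end{equation}
where $\cE[1 - \ep]$ is \eqref{w4} with the constant $1 - \ep$ in place of $\tvt$. The heat flux of a weak solution need not have a trace, but the right--hand side of \eqref{n1} still makes sense.

\begin{Definition}[{\bf Nusselt number}] \label{D2}
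For a global weak solution, we set
\[
\Nu = \frac{\ep}{q_c}\, \mathop{\rm ess\,lim\,sup}_{\tau \to \infty} \frac1\tau \Big( \cE[1 - \ep](\tau) + (1 - \ep) \int_0^\tau \cD \dt \Big).
\]
\end{Definition}

By \eqref{n1}, every classical solution satisfies $\Nu = \limsup_{\tau \to \infty} \frac{1}{\tau q_c} \int_0^\tau q_0 \dt$, which is the usual definition.

\section{Upper bounds, main results}
\label{m}

Our first result is uniform in the Mach number.

\begin{mdframed}
\begin{Theorem}[{\bf Bounded density}] \label{T1}
Assume \eqref{c1}, \eqref{c2}, \eqref{c4}. Let $(\vr,\vt,\vu)$ be a global weak solution of \eqref{i1}--\eqref{i4} such that
\begin{equation} \label{m1}
\vr \leq \vr_* \quad \text{a.e. in } (t_0,\infty) \times \Omega
\end{equation}
for some $t_0 \geq 0$ and some $\vr_* < \infty$. Then
\begin{equation} \label{m2}
\Nu \leq C \Big( 1 + \Ra^{1/2} \min \Big\{ \frac1\ep,\ 1 + \Pra^{-1/2} + \frac{a}{\ep} \Big\} \Big).
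\end{equation}
The constant $C$ depends only on $\vr_*$, $g$, $\bar\ep$, the molecular equation of state, and the constants in \eqref{c4}. It does not depend on $\ep$, $\mu_0$, $\kappa_0$, $a$, $L$, or the solution.

If $\vr_{\max} < \infty$, then \eqref{m2} holds for every global weak solution, with $\vr_* = \vr_{\max}$.
\end{Theorem}
\end{mdframed}

No lower bound on the density or on the temperature is required. Our second result applies to the solutions of Proposition \ref{P1} and requires no pointwise bound at all.

\begin{mdframed}
\begin{Theorem}[{\bf Unbounded density}] \label{T2}
Assume \eqref{c1}, \eqref{c4}, \eqref{c5}. Let $(\vr,\vt,\vu)$ be any global weak solution of \eqref{i1}--\eqref{i4}, with mean density $M$.
\begin{itemize}
\item[{\rm (i)}] If $Z^b \mathcal{S}(Z)$ is bounded for $Z \geq 1$, where $\frac23 \leq b \leq 1$, then
\begin{equation} \label{m3}
\Nu \leq C \Big( 1 + \Big( \frac{\Ra}{\ep^2} \Big)^{\frac{1}{2b}} \Big).
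\end{equation}
The constant has the same dependence as in Theorem \ref{T1}, with $M$ in place of $\vr_*$.

\item[{\rm (ii)}] For arbitrary $\mathcal{S}$ and $\Ra \geq 1$,
\begin{equation} \label{m4}
\Nu \leq C (1 + \mathcal{P})\, \Ra^{1/2}, \qquad
\mathcal{P} = \limsup_{\tau \to \infty} \frac1\tau \int_0^\tau \avO{\big( p + \ep^2 \vr u_3^2 \big)} \dt,
\end{equation}
where $C$ depends in addition on $\ep$, $\Pra$, and $a$.
\end{itemize}
\end{Theorem}
\end{mdframed}

Part (i) gives Howard's exponent when $b = 1$. An example is
\[
P(Z) = Z \ \text{ for } Z \leq \overline Z, \qquad P(Z) = \tfrac25 \overline Z + \tfrac35 \overline Z^{-2/3} Z^{5/3} \ \text{ for } Z \geq \overline Z,
\]
with any $\overline Z > 0$. Below the threshold this is the perfect gas, and above it $\mathcal{S}(Z) = \overline Z / Z$. The ideal Fermi gas has $b = \frac23$, and (i) gives the exponent $\frac34$.

\begin{Remark} \label{R1}
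If the temperature of a solution is bounded, $\mu$, $\eta$, $\kappa$ may be changed above this bound so as to satisfy \eqref{c4}. Thus \eqref{m2} also holds for the perfect gas with constant transport coefficients, with $C$ depending on upper bounds for $\vr$ and $\vt$.
\end{Remark}

\begin{Remark} \label{R2}
Let us state the limits of these results. Theorem \ref{T1} is an a priori estimate. Hypothesis \eqref{m1} is not known for the solutions of Proposition \ref{P1}, and we do not construct solutions for the hard--sphere law. Theorem \ref{T2} needs no such hypothesis, but it is not uniform in $\ep$, and we do not prove that $\mathcal{P}$ stays bounded as $\Ra \to \infty$. We do not know whether the terms $\Pra^{-1/2}$ and $a/\ep$ in \eqref{m2} are necessary.
\end{Remark}

\section{Basic energy estimates}
\label{b}

From now on, $A \lesssim B$ means $A \leq C B$, with $C$ as in the theorem being proved. The symbol $C'$ denotes constants that may depend on anything except time. Differential inequalities are understood in the sense of distributions. We write
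\[
\| f \|^2 = \avO{|f|^2}, \qquad \Theta = |\log \vt| + |\vt^3 - 1|.
\]
The function $\Theta$ vanishes on the lower plate. We record that
\begin{equation} \label{b1}
|\vt - 1| \leq \Theta, \qquad |\vt^4 - 1| \leq 2 \Theta + \Theta^2.
\end{equation}

For $0 < \delta \leq \frac14$, we take
\[
\zeta_\delta(x_3) = \Big( 1 - \frac{x_3}{\delta} \Big)_+^6, \qquad \tvt = 1 - \ep + \ep \zeta_\delta, \qquad \cE = \cE[\tvt],
\]
and we denote by $1_\delta$ the indicator function of the layer $\{ x_3 < \delta \}$. If $f$ vanishes on the lower plate, then $\| 1_\delta f \| \leq \delta \| \Grad f \|$. With this choice of $\tvt$, inequality \eqref{w3} yields
\begin{equation} \label{b2}
\ddt \cE + (1 - \ep) \cD \leq \cJ + \frac1\ep \avO{\frac{\kappa(\vt)}{\vt} \partial_{x_3} \vt\; \zeta_\delta'}, \qquad
\cJ = - \frac1\ep \avO{\vr s \vu \cdot \Grad \zeta_\delta}.
\end{equation}

\subsection{Reduction to the entropy flux}

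\noindent
{\bf Step 1: Dissipation.} For $\vu \in W^{1,2}_0$, integration by parts gives
\[
\tfrac12 \big\| \Grad \vu + \Grad^t \vu - \tfrac23 \Div \vu\, \mathbb{I} \big\|^2 = \| \Grad \vu \|^2 + \tfrac13 \| \Div \vu \|^2.
\]
By \eqref{c4}, we have $\mu(\vt)/\vt \gtrsim \mu_0$ and $\kappa(\vt)/\vt^2 \gtrsim \kappa_0 (\vt^{-2} + \vt^4)$. Consequently,
\begin{equation} \label{b3}
\mu_0 \| \Grad \vu \|^2 + \frac{\kappa_0}{\ep^2} \| \Grad \Theta \|^2 \lesssim \cD.
\end{equation}

\medskip
\noindent
{\bf Step 2: Conduction.} Let $K(\vt) = \int_1^\vt \kappa(\theta) \theta^{-1} \,\mathrm{d}\theta$. For a.e.~$t$, the function $K(\vt)$ belongs to $W^{1,1}(\Omega)$ and vanishes on the lower plate. Since $K \geq 0$ for $\vt \geq 1$, we have $- K(\vt) \lesssim \kappa_0 \Theta$. Moreover $0 \leq \zeta_\delta'' \lesssim \delta^{-2} 1_\delta$. The last term in the inequality \eqref{b2} therefore equals
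\[
- \frac1\ep \avO{K(\vt) \zeta_\delta''} \lesssim \frac{\kappa_0}{\ep \delta^2} \sqrt{\delta}\, \| 1_\delta \Theta \| \lesssim \Big( \frac{\kappa_0}{\delta} \cD \Big)^{1/2}.
\]
With $c_0 = (1 - \bar\ep)/4$, we obtain
\begin{equation} \label{b4}
\ddt \cE + 3 c_0 \cD \leq \cJ + C \frac{\kappa_0}{\delta}.
\end{equation}

\medskip
\noindent
{\bf Step 3: Lower bound for the energy.} We claim that
\begin{equation} \label{b5}
\vr e(\vr,\vt) - \theta \vr s(\vr,\vt) \geq - C' (1 + \vr) \quad \text{for all } \theta \in [1 - \bar\ep, 2].
\end{equation}
Indeed, $\partial_\vt (e - \theta s) = (1 - \theta/\vt) \partial_\vt e$, so the left--hand side is smallest at $\vt = \theta$. At $\vt = \theta$ it is a convex function of $\vr$, with second derivative $\partial_\vr p / \vr$. It thus lies above its tangent at any fixed density, which proves \eqref{b5}. In particular,
\begin{equation} \label{b6}
\cE \geq \tfrac12 \| \sqrt{\vr} \vu \|^2 - C'.
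\end{equation}

Next, put $h = \vr e - \tvt \vr s + C'(1 + \vr)$, with $C'$ from \eqref{b5}. Then $h \geq 0$, and \eqref{b5} with $\theta = 2$ gives $(2 - \tvt) \vr s \leq h$. Since $2 - \tvt \geq 1$, it follows that $\zeta_\delta \vr s \leq h$. Hence
\begin{equation} \label{b7}
\cE[1 - \ep] = \cE + \frac1\ep \avO{\zeta_\delta \vr s} \leq \cE + \frac1\ep \avO{h} \leq (1 + \ep) \cE + C' \leq 2 \cE + C'.
\end{equation}

These estimates reduce the problem to bounding $\cJ$ up to a time derivative.

\begin{Lemma} \label{L1}
Suppose that, on some interval $(t_0,\infty)$,
\begin{equation} \label{b8}
\cJ \leq 2 c_0 \cD + \Lambda(t) \frac{\kappa_0}{\delta} + \ddt \cY, \qquad |\cY| \leq C' \big( 1 + \| \sqrt{\vr} \vu \| \big),
\end{equation}
where $\Lambda \geq 0$ is locally integrable. Then
\[
\Nu \lesssim \frac1\delta \Big( 1 + \limsup_{\tau \to \infty} \frac1\tau \int_{t_0}^\tau \Lambda \dt \Big).
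\]
\end{Lemma}

\begin{proof}
Let $\mathcal{F} = \cE - \cY$. By \eqref{b6}, we have $|\cY| \leq \frac12 \cE + C'$. Thus $\mathcal{F} \geq - C'$, and $\cE[1 - \ep] \leq 4 \mathcal{F} + C'$ by \eqref{b7}. We add \eqref{b4} and \eqref{b8} and integrate from a Lebesgue point of $\mathcal{F}$. For a.e.~large $\tau$, this gives
\[
\mathcal{F}(\tau) + c_0 \int_0^\tau \cD \dt \leq C' + \frac{\kappa_0}{\delta} \int_{t_0}^\tau (C + \Lambda) \dt.
\]
As $1/c_0 \geq 4$, we deduce
\[
\cE[1 - \ep](\tau) + \int_0^\tau \cD \dt \leq C' + \frac{\kappa_0}{c_0 \delta} \int_{t_0}^\tau (C + \Lambda) \dt.
\]
It remains to divide by $\tau$ and to use $q_c \gtrsim \ep \kappa_0$.
\end{proof}

\subsection{Bounds at a fixed Mach number}
\label{bf}

\noindent
{\bf Step 1: Proof of Theorem \ref{T2} (i).} Put $w = 1 + \vt^3$. By hypothesis,
\[
0 \leq \vr s_m = \vt^{3/2} Z \mathcal{S}(Z) \lesssim \vt^{3/2} + \vr^{1 - b} \vt^{3b/2}.
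\]
Since $b \geq \frac23$, we have $\vt^{3b/2} \leq w^{2b - 1}$. The exponents $2 - 2b$ and $2b - 1$ add up to one, so Young's inequality gives
\[
\vr^{1 - b} \vt^{3b/2} \leq \delta^{b - 1} \big( \sqrt{\delta \vr} \big)^{2 - 2b} w^{2b - 1} \leq \delta^{b - 1} \big( \sqrt{\delta \vr} + w \big).
\]
Adding the radiative part, we get
\begin{equation} \label{b9}
|\vr s| \lesssim \delta^{b - 1} \big( \sqrt{\delta \vr} + 1 + \Theta \big).
\end{equation}
Conservation of mass gives $\| \sqrt{\delta \vr} \| = \sqrt{\delta M}$. As $|\zeta_\delta'| \lesssim \delta^{-1} 1_\delta$, it follows from \eqref{b3} that
\begin{equation} \label{b10}
|\cJ| \lesssim \frac{\delta^{b - 1}}{\ep} \big( \sqrt{\delta} + \delta \| \Grad \Theta \| \big) \| \Grad \vu \|
\lesssim \frac{\delta^b}{\ep \sqrt{\mu_0 \kappa_0}} \Big( \frac{\kappa_0}{\delta} + \cD \Big).
\end{equation}
Choose
\begin{equation} \label{b11}
\delta = \min \Big\{ \frac14,\ \big( c\, \ep \sqrt{\mu_0 \kappa_0} \big)^{1/b} \Big\}
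\end{equation}
with $c > 0$ so small that $|\cJ| \leq c_0 (\cD + \kappa_0/\delta)$. Lemma \ref{L1} yields $\Nu \lesssim 1/\delta$, which is \eqref{m3}.

\medskip
\noindent
{\bf Step 2: The first bound in Theorem \ref{T1}.} Under \eqref{m1}, relation \eqref{c3} gives $|\vr s| \lesssim 1 + \Theta$. This implies \eqref{b9} with $b = 1$, and the same argument shows
\begin{equation} \label{b12}
\Nu \lesssim 1 + \frac{\Ra^{1/2}}{\ep}.
\end{equation}

\medskip
\noindent
{\bf Step 3: Proof of Theorem \ref{T2} (ii).} Now $|\vr s| \lesssim \vr + 1 + \Theta$. We treat the part $1 + \Theta$ as in \eqref{b10}, choosing $\delta$ by \eqref{b11} with $b = 1$. In this step the constants may depend on $\ep$, $\Pra$, $a$. Since $\Ra \geq 1$, the numbers $\mu_0$, $\kappa_0$, $\delta$, and $\Ra^{-1/2}$ are then all comparable. Set
\[
\Pi = p + \ep^2 \vr u_3^2, \qquad W = 1 + \frac{1_\delta}{\delta}, \qquad X = \avO{W \Pi}.
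\]
By \eqref{c1} and \eqref{c5}, we have $\vr |u_3| + (1 + \vt)^4 \lesssim 1 + \Pi$. Therefore
\begin{equation} \label{b13}
|\cJ| \leq c_0 \cD + C (1 + X).
\end{equation}

To estimate $X$, we test \eqref{w2} with the Lipschitz field $\phi(x_3) \mathbf{e}_3$, where $\phi = \min \{ x_3/\delta, 1 \} - x_3$. This field vanishes on both plates, and it is admissible because all terms of the equation are integrable. Since $\phi' = W - 2$, we obtain
\[
X = 2 \avO{\Pi} + \ep^2 \ddt \avO{\vr u_3 \phi} + \ep^2 \avO{\mathbb{S}_{33} \phi'} + \ep g \avO{\vr \phi}.
\]
The last term is at most $g M$. We have $|\phi'| \leq W \leq 2/\delta$ and $\avO{W} = 2$, whence
\[
\Big| \avO{\mathbb{S}_{33} \phi'} \Big| \lesssim \frac{\mu_0}{\sqrt{\delta}} \| \Grad \vu \| \Big( \avO{W (1 + \vt)^4} \Big)^{1/4} \lesssim \cD^{1/2} (1 + X)^{1/4}.
\]
By Young's inequality, for any $\lambda > 0$,
\[
X \leq 4 \avO{\Pi} + 2 \ep^2 \ddt \avO{\vr u_3 \phi} + \lambda \cD + C(\lambda).
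\]
We insert this into \eqref{b13} with $\lambda$ small. The result is \eqref{b8}, with $\Lambda \lesssim 1 + \avO{\Pi}$ and with $\cY$ a multiple of $\avO{\vr u_3 \phi}$. Lemma \ref{L1} gives \eqref{m4}, and Theorem \ref{T2} is proved.

\section{Estimates uniform in the Mach number}
\label{u}

We now assume \eqref{m1} and work on $(t_0,\infty)$. In view of \eqref{b12}, it remains to prove
\begin{equation} \label{u1}
\Nu \lesssim 1 + \Ra^{1/2} \Big( 1 + \Pra^{-1/2} + \frac{a}{\ep} \Big).
\end{equation}
For $\ep \geq \ep_0$, where $\ep_0 > 0$ is a constant fixed below, this already follows from \eqref{b12}. We may therefore suppose $\ep \leq \ep_0$.

\subsection{Cells}

Let $\delta = L/N \leq \frac14$, with $N$ an integer. Set
\[
\omega(y) = (1 - y^2)_+^6, \qquad \chi(y) = \frac{\omega(y)}{\sum_{k \in \mathbb{Z}} \omega(y - k)}.
\]
For $j \in (\mathbb{Z}/N\mathbb{Z})^2$, we define
\begin{gather*}
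Q_j = \delta \big( (j_1 - 1, j_1 + 1) \times (j_2 - 1, j_2 + 1) \times (0,1) \big), \\
\zeta_j(x) = \chi \Big( \frac{x_1}{\delta} - j_1 \Big) \chi \Big( \frac{x_2}{\delta} - j_2 \Big) \zeta_\delta(x_3).
\end{gather*}
The function $\zeta_j \in C^1(\overline\Omega)$ is positive in $Q_j$ and vanishes in $\Omega \setminus Q_j$. Each point lies in at most four cells, and
\begin{equation} \label{u2}
\sum_j \zeta_j = \zeta_\delta, \qquad 0 \leq \zeta_j \leq 1, \qquad |\Grad \zeta_j| \lesssim \delta^{-1} \zeta_j^{5/6}.
\end{equation}
The mean $\bar\zeta$ of $\zeta_j$ over $Q_j$ is a positive absolute constant.

\subsection{Estimates in one cell}

We fix a cell and drop the index $j$. With $[f]_q = ( \avQ{|f|^q} )^{1/q}$, we introduce the weighted mean density
\[
m(t) = \frac{1}{\bar\zeta} \avQ{\zeta \vr}
\]
and the quantities
\[
R = \big[ \sqrt{\zeta} (\vr - m) \big]_2, \qquad U = \delta [\Grad \vu]_2, \qquad V = \delta [\Grad \Theta]_2 .
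\]
Both $\vu$ and $\Theta$ vanish on the lower face of $Q$. The Sobolev--Poincar\'e inequality and \eqref{m1} thus give
\begin{equation} \label{u3}
[\vu]_6 \lesssim U, \qquad [\Theta]_6 \lesssim V, \qquad R \leq \vr_* .
\end{equation}
By \eqref{w1}, we may assume that $\vr$ is weakly continuous in time. The function $m$ is then absolutely continuous, and
\begin{equation} \label{u4}
\bar\zeta\, \dot m = \avQ{\vr \vu \cdot \Grad \zeta}, \qquad |\dot m| \lesssim \sqrt{m}\, \frac{U}{\delta}.
\end{equation}

\medskip
\noindent
{\bf Step 1: The non--local term.} Let $\Psi(m) = \int_0^m s_m(r,1) \,\mathrm{d}r$, which is bounded by \eqref{c3} and \eqref{m1}. We claim that
\begin{equation} \label{u5}
\Big| \avQ{\vr s \vu \cdot \Grad \zeta} - \bar\zeta \ddt \Psi(m) \Big| \lesssim \frac{U}{\delta} (R + V + a).
\end{equation}

For $m > 0$, we write
\begin{align*}
\vr s = \vr s_m(m,1) &+ \vr \big( s_m(\vr,1) - s_m(m,1) \big) \\
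&+ \Big[ \vr \big( s_m(\vr,\vt) - s_m(\vr,1) \big) + \frac{4a}{3} (\vt^3 - 1) \Big] + \frac{4a}{3}.
\end{align*}
If $m = 0$, then $\vr = 0$ in $Q$ and only the radiative terms are present. By \eqref{u4}, the first term contributes exactly
\[
\bar\zeta\, s_m(m,1)\, \dot m = \bar\zeta \ddt \Psi(m).
\]
The chain rule is valid even if $m$ touches zero. To see this, replace $s_m(m,1)$ by $s_m(\max\{m,\lambda\},1)$ and let $\lambda \to 0$, using $(1 + |\log m|) |\dot m| \lesssim U/\delta$.

For the second term, we use \eqref{c3} and the inequality $r |\log r| \lesssim |r - 1| + |r - 1|^{4/3}$, valid for all $r \geq 0$. They give
\[
\vr \big| s_m(\vr,1) - s_m(m,1) \big| \lesssim |\vr - m| + m^{-1/3} |\vr - m|^{4/3}.
\]
By H\"older's inequality with exponents $3$, $2$, $6$,
\[
\avQ{\zeta^{5/6} |\vr - m|^{4/3} |\vu|} \leq \big[ \zeta (\vr - m) \big]_1^{1/3} \big[ \sqrt{\zeta} (\vr - m) \big]_2 [\vu]_6 \lesssim m^{1/3} R U .
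\]
Also $\avQ{\zeta^{5/6} |\vr - m| |\vu|} \lesssim R U$. In view of \eqref{u2}, the second term contributes at most $C R U/\delta$.

The bracket is bounded by $C \Theta$, and so contributes at most $C U V/\delta$. The last term contributes at most $C a U/\delta$. This proves \eqref{u5}.

\medskip
\noindent
{\bf Step 2: A test field.} We use the Bogovskii operator $\cB$ of the box $Q$, see \cite[Section III.3]{Galdi} or \cite[Appendix]{FN}. It is linear and acts on functions $f$ of zero mean. For $1 < q < \infty$, it maps $L^q$ into $W^{1,q}_0(Q;\mathbb{R}^3)$, with
\[
\Div \cB[f] = f, \qquad [\Grad \cB[f]]_q \leq C(q) [f]_q .
\]
Moreover, if $\mathbf{h}$ and $\Div \mathbf{h}$ belong to $L^2(Q)$ and $\mathbf{h} \cdot \mathbf{n}|_{\partial Q} = 0$, then $[\cB[\Div \mathbf{h}]]_2 \leq C [\mathbf{h}]_2$. By scaling, these constants do not depend on $\delta$. We take
\[
f = \zeta (\vr - m), \qquad \bphi = \cB[f],
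\]
and extend $\bphi$ by zero. Since $[f]_2 \leq R$ and $|f| \leq \vr_*$,
\begin{equation} \label{u6}
[\Grad \bphi]_2 \lesssim R, \qquad [\Grad \bphi]_3 \lesssim 1, \qquad [\bphi]_2 \lesssim \delta R .
\end{equation}

For $t_1 < t_2$, equation \eqref{w1} gives $f(t_2) - f(t_1) = k - \Div \mathbf{h}$, where
\[
\mathbf{h} = \int_{t_1}^{t_2} \zeta \vr \vu \dt, \qquad k = \int_{t_1}^{t_2} \big( \vr \vu \cdot \Grad \zeta - \dot m \zeta \big) \dt .
\]
Here $k$ has zero mean and $\Div \mathbf{h} \in L^2(Q)$. Furthermore $\mathbf{h} \cdot \mathbf{n}|_{\partial Q} = 0$, because \eqref{w1} may be tested with $\zeta \varphi$ for every $\varphi \in C^1(\overline Q)$. It follows that
\[
[\bphi(t_2) - \bphi(t_1)]_2 \lesssim [\mathbf{h}]_2 + \delta [k]_2 \lesssim \int_{t_1}^{t_2} U \dt,
\]
and hence
\begin{equation} \label{u7}
[\partial_t \bphi]_2 \lesssim U .
\end{equation}

The field $\bphi$, multiplied by a cut--off function of time, is admissible in \eqref{w2}. Indeed, contract it slightly towards the centre of $Q$ and mollify in $t$ and $x$. Locally in time, the divergences of the resulting fields converge weakly-$*$ in $L^\infty$, their gradients weakly-$*$ in $L^\infty_t L^3_x$, and their time derivatives weakly in $L^2$. This suffices, since $p \in L^1$, $\vr \vu \otimes \vu - \mathbb{S} \in L^1_t L^{3/2}_x$, and $\vr \vu \in L^2$.

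\medskip
\noindent
{\bf Step 3: Oscillation of the density.} Put $Y = \avQ{\vr \vu \cdot \bphi}$. The momentum equation gives
\begin{equation} \label{u8}
\avQ{p f} = \ep^2 \ddt Y - \ep^2 \avQ{\big[ \vr \vu \cdot \partial_t \bphi + (\vr \vu \otimes \vu - \mathbb{S}) : \Grad \bphi \big]} + \ep g \avQ{\vr \varphi_3}.
\end{equation}

Since $f$ has zero mean, we may subtract $p(m,1)$ from the pressure on the left--hand side. By \eqref{c2} and \eqref{b1},
\[
\big( p(\vr,1) - p(m,1) \big) (\vr - m) \geq c\, (\vr - m)^2, \qquad |p(\vr,\vt) - p(\vr,1)| \lesssim \Theta + \Theta^2,
\]
with some $c > 0$. As $f$ is bounded, we get
\[
\avQ{p f} \geq c R^2 - C (V R + V^2).
\]
No upper bound on the pressure has been used here.

On the right--hand side of \eqref{u8}, relations \eqref{u3}, \eqref{u6}, and \eqref{u7} give
\[
\avQ{\big( \vr |\vu| |\partial_t \bphi| + \vr |\vu|^2 |\Grad \bphi| \big)} \lesssim U^2, \qquad \avQ{\vr |\bphi|} \lesssim \delta R .
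\]
By \eqref{c4} and \eqref{b1}, we have $|\mathbb{S}| \lesssim \mu_0 (1 + \Theta) |\Grad \vu|$, whence
\[
\avQ{|\mathbb{S}| |\Grad \bphi|} \lesssim \mu_0 [\Grad \vu]_2 \big( [\Grad \bphi]_2 + [\Theta]_6 [\Grad \bphi]_3 \big) \lesssim \frac{\mu_0}{\delta} U (R + V).
\]
Young's inequality now yields a constant $C_1 > 0$ such that
\begin{equation} \label{u9}
R^2 \leq C_1 \ep^2 \ddt Y + C \Big( V^2 + \ep^2 U^2 + \frac{\ep^4 \mu_0^2}{\delta^2} U^2 + \ep^2 \delta^2 \Big).
\end{equation}

\subsection{Conclusion}

\noindent
{\bf Step 4: Summation over the cells.} We abbreviate $\sum_j' = \frac{|Q|}{|\Omega|} \sum_j$. The finite overlap of the cells and \eqref{b3} give
\begin{equation} \label{u10}
\sumj 1 = 4 \delta, \qquad \sumj U_j^2 \lesssim \frac{\delta^2}{\mu_0} \cD, \qquad \sumj V_j^2 \lesssim \frac{\ep^2 \delta^2}{\kappa_0} \cD .
\end{equation}
By \eqref{u2},
\[
\cJ = - \frac1\ep \sumj \fint_{Q_j} \vr s \vu \cdot \Grad \zeta_j \dx .
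\]
We apply \eqref{u5}, the Cauchy--Schwarz inequality, and the second relation in \eqref{u10}. This gives
\[
\cJ \leq - \frac{\bar\zeta}{\ep} \ddt \sumj \Psi(m_j) + c_0 \cD + \frac{C_2}{\ep^2 \mu_0} \sumj \big( R_j^2 + V_j^2 + a^2 \big).
\]
Inserting \eqref{u9} and using \eqref{u10} again, we arrive at
\begin{equation} \label{u11}
\cJ \leq \ddt \cY + c_0 \cD + C_3 \Big( \frac{\delta^2}{\mu_0 \kappa_0} + \frac{\delta^2}{\mu_0^2} + \ep^2 \Big) \cD + C_3 \frac{\delta}{\mu_0} \Big( \delta^2 + \frac{a^2}{\ep^2} \Big),
\end{equation}
where
\[
\cY = \sumj \Big( \frac{C_1 C_2}{\mu_0} Y_j - \frac{\bar\zeta}{\ep} \Psi(m_j) \Big).
\]
The function $\Psi$ is bounded, and so are the norms $[\bphi]_2$ by \eqref{u3} and \eqref{u6}. Therefore $|\cY| \leq C' (1 + \| \sqrt{\vr} \vu \|)$.

\medskip
\noindent
{\bf Step 5: The width of the layer.} Fix $\ep_0 > 0$ and $0 < c_1 \leq \frac14$ so that $C_3 (\ep_0^2 + 2 c_1^2) \leq c_0$, and put
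\[
\delta_* = c_1 \min \Big\{ 1,\ \mu_0,\ \frac{\sqrt{\mu_0 \kappa_0}}{1 + a/\ep} \Big\}.
\]
Since $L \geq 1$, there is an integer $N$ such that $\delta = L/N$ lies in $[\delta_*/2, \delta_*]$. For this $\delta$ and $\ep \leq \ep_0$, the third term on the right--hand side of \eqref{u11} is at most $c_0 \cD$. The last term is at most
\[
C_3 \frac{\kappa_0}{\delta} \cdot \frac{\delta^2 (1 + a/\ep)^2}{\mu_0 \kappa_0} \leq C_3 \frac{\kappa_0}{\delta}.
\]
Thus \eqref{b8} holds with $\Lambda = C_3$, and Lemma \ref{L1} gives
\[
\Nu \lesssim \frac1\delta \lesssim 1 + \frac{1}{\mu_0} + \frac{1 + a/\ep}{\sqrt{\mu_0 \kappa_0}} .
\]
By \eqref{i6}, we have $1/\sqrt{\mu_0 \kappa_0} = (\Ra/g)^{1/2}$ and $1/\mu_0 = (\Ra/g)^{1/2} \Pra^{-1/2}$. This is \eqref{u1}, and the proof of Theorem \ref{T1} is complete.

\end{document}
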